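\documentclass[amsmath,amssymb,12pt,nofootinbib]{revtex4}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\ee}{{\rm e}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Real}{{\rm Re}\,}

\begin{document}

\title{Second-Order Spinoptics in a Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinoptics corrects null geodesics by a helicity-dependent term of first
order in the wavelength. We derive the next order and prove error
estimates, for light in any globally hyperbolic spacetime and for
gravitational waves in a vacuum one. At this order the momentum of a ray
with spin tensor $S^{\mu\nu}$ is not null. It obeys
$p^2=-\frac14R_{\mu\nu\rho\sigma}S^{\mu\nu}S^{\rho\sigma}$, and the ray
feels a spin-induced quadrupole force. On finite time intervals, and
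through caustics, a wave packet of any shape evolves with the quantized
ray Hamiltonian plus the diffraction term of a scalar field. For light,
the energy momentum tensor of an exact solution equals that of a scalar
wave plus an explicit sum over rays, with a relative error of third order
in the wavelength. This holds for every choice of the polarization basis.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A gravitational field rotates the polarization of light, and the helicity
acts back on the trajectory. In Ref.~\cite{FS}, Frolov and Shoom described
this in a stationary spacetime by absorbing the rotation into the eikonal.
In Ref.~\cite{Yoo}, Yoo gave a covariant derivation and extended it to
gravitational waves. He observed that the modification rests on a choice
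of polarization basis, and left open its justification by comparison with
solutions of the wave equations.

The ray equations have since been extended to general spacetimes, for
light~\cite{Oancea,Frolov} and for gravitational waves~\cite{AJOR}, and
related to the Mathisson--Papapetrou equations~\cite{HO}. These equations,
like the recent model of Ref.~\cite{Gray}, hold at first order in the
wavelength $\epsilon$. Error estimates at that order are known for optical
media in flat spacetime~\cite{DL,COS}. In particular, Collingbourne, Oancea
and Sbierski~\cite{COS} determine the energy centroid of a Gaussian packet
with an error $\cO(\epsilon^2)$.

Less is known at second order. It has been studied in the kinetic theory
of Weyl fermions~\cite{HHM} and through the quantum metric of
photons~\cite{AY}. The closest work is that of Almeida~\cite{Almeida}. He
computed the helicity-even phase along a caustic-free geodesic congruence
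in a Ricci-flat spacetime, and found that it scales as the square of the
helicity, up to endpoint terms. That calculation gives neither ray
equations nor error bounds.

In this paper, we derive the second-order ray equations and prove that they
govern the solutions of the field equations. To our knowledge, both the
equations and the estimates are new. For light we assume no symmetry and no
condition on the Ricci tensor, and we obtain the whole energy momentum
tensor, relative to a scalar wave, with an error $\cO(\epsilon^3)$. The
reduction of a wave system to a scalar equation follows an established
method~\cite{LF,PST}. Our contribution is to identify its second-order term
with a covariant ray theory.

In Sec.~\ref{sec:SGO} we carry standard geometrical optics one order
further than usual. Sec.~\ref{sec:MGO} contains the ray equations, the
estimates for light and the stationary case. Gravitational waves are
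treated in Sec.~\ref{sec:GS}, and Sec.~\ref{sec:SD} discusses the results
and their limits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Standard Geometrical Optics}
\label{sec:SGO}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Field Equations and Wave Packets}

Let $(\mathcal M,g)$ be smooth, oriented and globally hyperbolic, with
signature $(-,+,+,+)$ and
$[\nabla_\mu,\nabla_\nu]v^\rho=R^\rho{}_{\sigma\mu\nu}v^\sigma$. A centered
dot denotes bilinear contraction. Let $t=x^0$ have timelike gradient and
Cauchy level sets. We fix a null geodesic segment $0\le t\le T$ and
coordinates $(t,x^i)$ around it. For given $p_i$, let $k$ be the future null
covector with $k_i=p_i$, and put $E_0:=-k_0$. We work in a thin tube
$\mathcal U$ of null geodesics around the given one, in the space of
$(t,x^i,p_i)$. Since this is a tube in phase space, caustics are allowed.
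Let $u$ be any smooth future unit timelike vector field, and
$\omega:=-u\cdot k$.

We consider complex symmetric tensor fields $A$ of rank $s$ which obey
\begin{equation}
\Box A+\mathcal VA=s\,{\rm Sym}(\nabla G).
\label{eq:field}
\end{equation}
For $s=0$ this is the scalar equation $\Box\phi=0$, which serves as a
reference. For $s=1$ it is Maxwell's equation, with
$(\mathcal VA)_\mu=-R_\mu{}^\nu A_\nu$ and $G=\nabla\cdot A$. For $s=2$ it
is the linearized vacuum Einstein equation, with
\begin{equation}
(\mathcal VA)_{\mu\nu}=2R_{\mu\rho\nu\sigma}A^{\rho\sigma},\quad
G_\nu=\nabla^\mu\hat A_{\mu\nu},\quad
\hat A:=A-\tfrac12g\,{\rm tr}A .
\label{eq:gw}
\end{equation}

A \emph{wave packet} is a family of fields, polynomially bounded in
$1/\epsilon$, that solves Eq.~\eqref{eq:field} up to $\cO(\epsilon^\infty)$
and is microlocalized in a smaller closed tube. The last condition means
that a cutoff to a neighborhood of that tube in $(x,-i\epsilon\del)$ changes
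it by only $\cO(\epsilon^\infty)$. Exact solutions concentrated near the ray
are included, and no particular shape is assumed. We drop
$\cO(\epsilon^\infty)$ terms throughout.

We use the gauge $u\cdot A=0$. Since $\omega\ne0$, the equation for the
gauge parameter is elliptic on $\mathcal U$, so this gauge can be reached
and leaves no freedom. For light we take $F=\dd A$ to be self-dual or
anti-self-dual, which selects one helicity.

For $s=0,1$ the conserved currents are
\begin{equation}
J^\mu=-i\epsilon(\bar\phi\nabla^\mu\phi'-\phi'\nabla^\mu\bar\phi),\qquad
J^\mu=-i\epsilon(\bar A_\nu F'^{\mu\nu}-A'_\nu\bar F^{\mu\nu}).
\label{eq:current}
\end{equation}
We put $\langle A,A'\rangle:=\int J^0\sqrt{-g}\,\dd^3x$ and normalize wave
packets by $\langle A,A\rangle=1$. The energy momentum tensors are defined
by $\delta I=\frac12\int T^{\mu\nu}\delta g_{\mu\nu}\dd V$, with
$I=-\epsilon^2\int\nabla\bar\phi\cdot\nabla\phi\,\dd V$ and
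$I=-\frac12\epsilon^2\int\bar F_{\mu\nu}F^{\mu\nu}\dd V$, respectively. For
definite helicity, $T^{\mu\nu}$ is exactly the tensor of the real field
$\epsilon(F+\bar F)$, with no averaging over wavelengths.

\subsection{Base Vector Fields}

On $\mathcal U$ we choose any smooth orthonormal pair $e_1,e_2$ orthogonal
to $u$ and $k$, and define
\begin{equation}
m:=\frac{e_1+ie_2}{\sqrt2},\qquad
\hat k:=\frac k\omega-u,\qquad
n:=\frac u\omega-\frac k{2\omega^2}.
\end{equation}
Then $(k,n,m,\bar m)$ is a null tetrad with $k\cdot n=-1$. The triad
$(e_1,e_2,\hat k)$ is taken right-handed for positive helicity and
left-handed for negative helicity. We will need the sectional curvature of
the polarization plane and the Berry one-form on $\mathcal U$,
\begin{equation}
K:=R(e_1,e_2,e_1,e_2)=R(m,\bar m,\bar m,m),\qquad
\mathcal B:=i\bar m\cdot\nabla m=\alpha_\mu\dd x^\mu+\beta^i\dd p_i .
\end{equation}
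Differentiating the orthogonality relations gives
\begin{equation}
\frac{\del m}{\del p_i}=-i\beta^im-\frac{M^i}{\omega}\hat k,\qquad
M:=m-\frac{m^0}{k^0}k .
\label{eq:dmdp}
\end{equation}

Now let $\Phi_0$ be a local solution of the eikonal equation, and evaluate
the tetrad at $k=\nabla\Phi_0$. Define the one-forms
$B_v:=i\bar m\cdot\nabla_vm$, $\Sigma_v:=m\cdot\nabla_vk$,
$N_v:=\bar m\cdot\nabla_vn$ and $\kappa_v:=-n\cdot\nabla_vk$. Then
\begin{equation}
\nabla m=-iBm+\bar Nk+\Sigma n,\quad
\nabla k=\kappa k+\bar\Sigma m+\Sigma\bar m,\quad
\nabla n=-\kappa n+Nm+\bar N\bar m .
\label{eq:frame}
\end{equation}
Since $\nabla k$ is symmetric and $k^2=0$, we have $\Sigma_k=\kappa_k=0$
and $\kappa_m=-\Sigma_n$, and $\Sigma_{\bar m}$ is real. We write
\begin{equation}
\varpi:=N_k,\qquad w:=i(\varpi m-\bar\varpi\bar m).
\end{equation}
On a quantity of weight $j$ we put $\cD:=\nabla-ijB$, where the weight is
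the number of factors $\bar m$ minus the number of factors $m$.

The definition of $N$ gives
$\dd N(k,m)=\nabla_k\bar m\cdot\nabla_mn-\nabla_m\bar m\cdot\nabla_kn
+R(\bar m,n,k,m)$. Using Eq.~\eqref{eq:frame} and
$[k,m]=(\bar\varpi+\Sigma_n)k-(iB_k+\Sigma_{\bar m})m-\Sigma_m\bar m$, we
obtain one of the Newman--Penrose equations~\cite{NP},
\begin{equation}
\nabla_kN_m=\cD_m\varpi+|\varpi|^2-\Sigma_{\bar m}N_m-\Sigma_mN_{\bar m}
+R(\bar m,n,k,m).
\label{eq:NP}
\end{equation}
Expanding the trace in the Ricci tensor in the tetrad gives
\begin{equation}
2\,\Real R(\bar m,n,k,m)={\rm Ric}(m,\bar m)-K .
\label{eq:ric}
\end{equation}

\subsection{Transport of the Phase}
\label{sec:phase}

Consider a solution of the form
\begin{equation}
A=\ee^{i\Phi_0/\epsilon}\bigl(\psi_0\,m^{\otimes s}+\epsilon A^{(1)}+\dots\bigr),
\qquad \psi_1:=\bar m^{\otimes s}\cdot A^{(1)} .
\label{eq:WKB}
\end{equation}
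The leading amplitude is transverse and traceless, so
$G=\ee^{i\Phi_0/\epsilon}(G_0+\cO(\epsilon))$. The order $\epsilon^{-1}$ of
Eq.~\eqref{eq:field}, together with $\nabla_km=-iB_km+\bar\varpi k$, gives
\begin{equation}
(2\cD_k+\Box\Phi_0)\psi_0=0,\qquad
G_0=2\bar\varpi\psi_0\,m^{\otimes(s-1)} .
\label{eq:first}
\end{equation}
Where $\psi_0\neq0$ we can therefore write
\begin{equation}
\psi_0=a\,\ee^{is\Phi_1},\qquad \nabla\cdot(a^2k)=0,\qquad
k\cdot q=0,\qquad q:=\nabla\Phi_1-B .
\label{eq:Phi1}
\end{equation}

Let $\ell:=A^{(1)}(k,\bar m,\dots,\bar m)$. We contract the definition of
$G_0$ with $\bar m^{\otimes(s-1)}$ and use
$\nabla\cdot m=-iB_m+\bar\varpi+\Sigma_n$. The trace term in
Eq.~\eqref{eq:gw} is along $k$ and drops out. Comparison with
Eq.~\eqref{eq:first} gives
\begin{equation}
-i\ell=\cD_m\psi_0+(\Sigma_n-\bar\varpi)\psi_0 .
\label{eq:ell}
\end{equation}
Next we contract the order $\epsilon^0$ of Eq.~\eqref{eq:field} with
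$\bar m^{\otimes s}$. From Eq.~\eqref{eq:frame},
\begin{align}
\bar m^{\otimes s}\cdot\nabla_kA^{(1)}&=\cD_k\psi_1-s\varpi\ell,\nonumber\\
\bar m^{\otimes s}\cdot\Box(\psi_0m^{\otimes s})
&=\cD^2\psi_0+2s\,\Real(\Sigma\cdot N)\,\psi_0,\\
\bar m^{\otimes s}\cdot\nabla G_0&=2\cD_{\bar m}(\bar\varpi\psi_0).\nonumber
\end{align}
With $V:=\bar m^{\otimes s}\cdot\mathcal Vm^{\otimes s}$ and
Eq.~\eqref{eq:ell}, the result is
\begin{gather}
i(2\cD_k+\Box\Phi_0)\psi_1+\bigl(\cD^2-2is\,w\cdot\cD+V+2sY\bigr)\psi_0=0,
\label{eq:second}\\
Y:=\Real(\Sigma\cdot N)+\varpi\Sigma_n-|\varpi|^2-\overline{\cD_m\varpi}.
\nonumber
\end{gather}
Since $\Sigma\cdot N=-\varpi\Sigma_n+\Sigma_mN_{\bar m}+\Sigma_{\bar m}N_m$,
Eqs.~\eqref{eq:NP} and \eqref{eq:ric} give
\begin{equation}
2\,\Real Y=-2\nabla_k\Real N_m+{\rm Ric}(m,\bar m)-K .
\end{equation}
For light, $V=-{\rm Ric}(m,\bar m)$. For gravitational waves, ${\rm Ric}=0$
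and $V=-2K$. In both cases the curvature terms in
Eq.~\eqref{eq:second} add up to $-s^2K$. Dividing by $\psi_0$ and taking
the real part, we find for $\theta:={\rm Im}(\psi_1/\psi_0)$
\begin{equation}
2\nabla_k\bigl(\theta+s\,\Real N_m\bigr)
=\frac{\Box a}{a}-s^2\bigl(q^2-2w\cdot q+K\bigr).
\label{eq:theta}
\end{equation}
For a parallel tetrad in a Ricci-flat spacetime, this is the $s^2$ law of
Ref.~\cite{Almeida}, which also uses Eq.~\eqref{eq:NP}. The quantities $q$
and $N_m$ depend on the whole congruence, so Eq.~\eqref{eq:theta} is not
yet an equation for a single ray.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modified Geometrical Optics}
\label{sec:MGO}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Ray Equations}

Put $\lambda:=\epsilon s$. We define rays as the stationary curves of
$\int\Theta$ in $\mathcal U$, where
\begin{equation}
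\Theta:=p_\mu\dd x^\mu+\lambda\mathcal B,\qquad
p_0:=k_0-\frac{\lambda^2K}{2k^0}.
\label{eq:Theta}
\end{equation}
The term $\lambda\mathcal B$ is the known one~\cite{LF,Oancea}. The term
with $K$ sets $p^2=-\lambda^2K+\cO(\lambda^4)$. We introduce
\begin{equation}
S^{\mu\nu}:=\lambda(e_1^\mu e_2^\nu-e_2^\mu e_1^\nu),\qquad
\cR_{\mu\nu}:=\tfrac12R_{\mu\nu\rho\sigma}S^{\rho\sigma}.
\end{equation}
Tilting the polarization plane to make it orthogonal to $p$ instead of $k$
changes $\Theta$ by $\cO(\lambda^3)$. We may therefore use the Lagrangian
\begin{equation}
L=p\cdot\dot x+\lambda\,e_2\cdot\dot e_1-\tfrac12(p^2+\lambda^2K)
-v\cdot p-y\cdot u ,
\label{eq:L}
\end{equation}
with the constraint $p^2+\lambda^2K=0$. Here an overdot is the covariant
derivative with respect to a parameter $\tau$, the orthonormal pair
$e_1,e_2$ is free, and $v,y$ are Lagrange multipliers in its span. Varying
$p$, varying $x$ with parallel transport, and Lorentz rotating the pair give
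\begin{align}
\dot x^\mu&=p^\mu+v^\mu,\nonumber\\
\dot p_\mu&=-\cR_{\mu\nu}\dot x^\nu
-\tfrac18S^{\alpha\beta}S^{\gamma\delta}\nabla_\mu R_{\alpha\beta\gamma\delta}
-y^\nu\nabla_\mu u_\nu,\label{eq:EL}\\
\tfrac12\dot S^{\mu\nu}&=\cR^{[\mu}{}_\rho S^{\nu]\rho}
+p^{[\mu}v^{\nu]}+u^{[\mu}y^{\nu]}.\nonumber
\end{align}
The multipliers follow from differentiating $S^{\mu\nu}u_\nu=0$ and
$S^{\mu\nu}p_\nu=0$:
\begin{align}
(p\cdot u)v^\mu&=S^{\mu\nu}(\dot u_\nu+\cR_{\nu\rho}u^\rho)+y^\mu,\\
-(p\cdot u)y^\mu&=p^2v^\mu+S^{\mu\nu}\bigl(\cR_{\nu\rho}v^\rho
+\tfrac18S^{\alpha\beta}S^{\gamma\delta}\nabla_\nu R_{\alpha\beta\gamma\delta}
+y^\rho\nabla_\nu u_\rho\bigr).
\label{eq:y}
\end{align}
In Eq.~\eqref{eq:y}, the terms $S^{\mu\nu}\cR_{\nu\rho}p^\rho$ from the
force and from the torque have cancelled. Hence
$v=-\lambda w+\cO(\lambda^2)$ and $y=\cO(\lambda^3)$. Up to
$\cO(\lambda^3)$, the ray equations are
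\begin{align}
\dot x^\mu&=p^\mu+\frac{S^{\mu\nu}}{p\cdot u}
\Bigl(\dot x^\rho\nabla_\rho u_\nu
+\tfrac12R_{\nu\rho\alpha\beta}u^\rho S^{\alpha\beta}\Bigr),\nonumber\\
\dot p_\mu&=-\tfrac12R_{\mu\nu\alpha\beta}\dot x^\nu S^{\alpha\beta}
-\tfrac18S^{\alpha\beta}S^{\gamma\delta}\nabla_\mu R_{\alpha\beta\gamma\delta},
\label{eq:ray}\\
p^2&=-\tfrac14R_{\alpha\beta\gamma\delta}S^{\alpha\beta}S^{\gamma\delta}.
\nonumber
\end{align}
The system is closed, because $S^{\mu\nu}$ is fixed by $p$, $u$ and the
helicity. Its first-order part is the system of Refs.~\cite{Oancea,HO}.

The coefficient of $K$ is special. If $K$ were replaced by $cK$, we would
find $\omega y^\mu=(1-c)S^{\mu\nu}\cR_{\nu\rho}p^\rho+\cO(\lambda^3)$, and
the arbitrary field $u$ would exert a force at second order. For $c=1$,
Eq.~\eqref{eq:EL} has Dixon's form~\cite{Dixon} with quadrupole moment
$\frac34S^{\alpha\beta}S^{\gamma\delta}$. A coupling of this type was
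considered for massive particles in Ref.~\cite{Khriplovich}. In vacuum it
is the spin-induced quadrupole of a Kerr black hole~\cite{Vines}, with the
mass set to zero.

\subsection{Modification of the Eikonal}

We look for a momentum field $p=k+\lambda q+\lambda^2q'$ on which
$\Theta=\dd\Phi+\cO(\lambda^3)$, with
$\Phi=\Phi_0+\lambda\Phi_1+\lambda^2\Phi_2$. At first order this condition
is Eq.~\eqref{eq:Phi1}. By Eq.~\eqref{eq:dmdp}, the shift $\lambda q$
changes $m$ and $B$ by $\lambda$ times
\begin{equation}
\delta m=-i\beta^iq_i\,m-\frac{m\cdot q}{\omega}\hat k,\qquad
\delta B=\nabla(\beta^iq_i)
+i(\delta\bar m\cdot\nabla m-\delta m\cdot\nabla\bar m),
\end{equation}
so that $\delta B_k=\nabla_k(\beta^iq_i)+w\cdot q$. At second order we need
$\nabla\Phi_2=q'+\delta B$ and $2k\cdot q'+q^2=-K$. These are solvable for
$q'$ precisely when
\begin{equation}
2\nabla_k(\Phi_2-\beta^iq_i)=-\bigl(q^2-2w\cdot q+K\bigr).
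\label{eq:Phi2}
\end{equation}
The right side is the coefficient of $s^2$ in Eq.~\eqref{eq:theta}.

To obtain a Hamiltonian, define $\alpha'$ and $\beta'$ by
\begin{equation}
\alpha'_\mu\dd x^\mu+\beta'^i\dd p_i
:=\mathcal B+\tfrac\lambda2(\alpha_i\dd\beta^i-\beta^i\dd\alpha_i),
\end{equation}
and put
\begin{equation}
X^i:=x^i-\lambda\beta'^i,\qquad P_i:=p_i+\lambda\alpha'_i,\qquad
E_\lambda(t,X,P):=-p_0-\lambda\alpha'_0 .
\label{eq:darboux}
\end{equation}
Direct substitution gives
\begin{equation}
\Theta=P_i\dd X^i-E_\lambda\dd t+\dd\mathcal G+\cO(\lambda^3),\qquad
\mathcal G:=\tfrac12(p_i+P_i)(x^i-X^i).
\label{eq:canon}
\end{equation}
Thus $E_\lambda$ generates the rays in the canonical coordinates $(X,P)$.
The function $W(t,X):=\Phi(t,x)-\mathcal G$ obeys
\begin{equation}
\del_tW+E_\lambda(t,X,\del_iW)=\cO(\lambda^3).
\label{eq:HJ}
\end{equation}
The trapezoidal rule for $W(t,x)-W(t,X)$ gives
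$W=\Phi+\frac12(\del_iW-p_i)(x^i-X^i)+\cO(\lambda^3)$ at the point $x$.
Hence
\begin{equation}
W=\Phi_0+\lambda\Phi_1+\lambda^2\bigl(\Phi_2+\tfrac12\beta^iB_i\bigr)
+\cO(\lambda^3).
\label{eq:W}
\end{equation}

\subsection{Evolution of Wave Packets}
\label{sec:evol}

Let $\Op(b)$ be the semiclassical Weyl quantization of $b(t,x,p)$ on
$L^2(\dd^3x)$, whose inner product we write $(\cdot,\cdot)$. Symbols have
expansions in $\epsilon$ and are cut off outside $\mathcal U$. We use three
standard facts~\cite{Zworski,BR}.

(i) Products, microlocal inverses of elliptic operators and square roots of
positive elliptic operators are again of this form. Self-adjoint operators
have Hermitian symbols. A symbol $\cO(\epsilon^j)$ gives an operator of norm
$\cO(\epsilon^j)$.

(ii) For a smooth amplitude $c$ and a real phase $W$, with
$b^i:=\del b/\del p_i$ and symbols evaluated at $p=\del W$,
\begin{equation}
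\Op(b)(c\,\ee^{iW/\epsilon})=\ee^{iW/\epsilon}\Bigl[bc
-\frac{i\epsilon}{2}\bigl(\del_i(b^ic)+b^i\del_ic\bigr)
+\epsilon^2Q+\cO(\epsilon^3)\Bigr].
\label{eq:action}
\end{equation}
The term $Q$ is a universal expression in $b,c,W$, real if $b$ and $c$ are
real.

(iii) Let $U(t)$ be the propagator of $\Op(H)$, with $H$ real and scalar,
and let $Z_t$ be the flow of $H$. Then $U^*\Op(b)U$ has symbol
$b\circ Z_t+\epsilon^2b_2+\cO(\epsilon^4)$ on bounded time intervals, where
$b_2$ depends smoothly on $b$ and $H$ (Egorov's theorem).

We now extract a scalar amplitude from the field. Take components in an
orthonormal triad orthogonal to $u$, and write
$\nabla_i=\del_i+\Gamma_i$ for the projected derivative of these components.
With $z:=\bar m^{\otimes s}$, define
\begin{gather}
\Psi:=\Op\Bigl((1+i\epsilon sr)z
-\frac{i\epsilon}{2}\frac{\del z}{\del p_i}\Gamma_i\Bigr)A,
\label{eq:Psi}\\
r:=\frac1\omega\Real\bigl(m\cdot\nabla_{\bar m}u
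-\tfrac12m\cdot\nabla_{\bar M}u\bigr).\nonumber
\end{gather}
For $s=0$ this is just $\Psi=\phi$.

For light, self-duality is a system of three equations with principal
symbol $-p\cdot u\mp i\,\mathbf p\times$, where $\mathbf p$ is the part of
$p$ orthogonal to $u$. On the null cone its eigenvalues on $m$, $\hat k$
and $\bar m$ are $0$, $\omega$ and $2\omega$. By (i) we can eliminate the
last two components. This leaves one equation, whose principal symbol is a
nonzero multiple of $p_0+E_0$, as it is for $s=0$. Any symbol on the
spacetime phase space can be divided by $p_0+E_0$ with a remainder
independent of $p_0$. Repeating this division order by order gives an
evolution equation of first order in $t$. It also expresses $A$ and its
derivatives through the remaining component at the same time. That
component is related to $\Psi$ by an elliptic operator, so we may use
$\Psi$ in its place.

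It follows that $\langle A,A'\rangle=(\Psi,\mathsf N\Psi')$, where
$\mathsf N$ is self-adjoint with principal symbol $2k^0\sqrt{-g}$. Put
$\psi:=\mathsf N^{1/2}\Psi$. Then wave packets correspond one to one to
microlocalized solutions of
\begin{equation}
i\epsilon\,\del_t\psi=\Op(H)\psi,\qquad H=E_0+\cO(\epsilon),
\label{eq:schr}
\end{equation}
and $H$ is real because $(\psi,\psi')$ is conserved. At each order, all
these symbols depend only on finitely many derivatives of $g$, $u$ and $m$
at the point in question. In a flat region, with inertial $u$ and
translation-invariant $m$, the Fourier transform of $\psi$ is the usual
helicity wave function.

Each Maxwell wave packet is within $\cO(\epsilon^\infty)$ of an exact
solution. Indeed, the pullback of $\dd A$ to $t=0$ is closed, so it is valid
initial data for an exact field of the given duality, and the energy
estimate bounds the difference. The same estimate applies for $s=0$.

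It remains to determine $H$. WKB data for Eq.~\eqref{eq:schr} give, for a
short time, solutions of the form \eqref{eq:WKB}. Fix $\Phi_0$, $a$ and
$\Phi_1$, and take such a solution for each $s$. By Eq.~\eqref{eq:dmdp},
with $z^i:=\del z/\del p_i$,
\begin{align}
z^i\cdot\psi_0m^{\otimes s}&=is\beta^i\psi_0,\nonumber\\
z^i\cdot\nabla_i(\psi_0m^{\otimes s})&=is\beta^i\cD_i\psi_0
+\frac s\omega\Bigl(\frac{\Sigma_{\bar m}}{\omega}
-m\cdot\nabla_{\bar M}u\Bigr)\psi_0 .
\end{align}
We also have
$N_m=\bar m\cdot\nabla_mu/\omega-\Sigma_{\bar m}/2\omega^2$.
Equation~\eqref{eq:action} then gives
\begin{equation}
\arg\Psi=\frac{\Phi_0}{\epsilon}+s\Phi_1+\epsilon\Bigl[\theta+s\,\Real N_m
+\frac{s^2}{2}\beta^i(\del_i\Phi_1+q_i)\Bigr]+\cO(\epsilon^2).
\end{equation}
By Eqs.~\eqref{eq:theta} and \eqref{eq:Phi2}, the bracket equals
$s^2(\Phi_2+\frac12\beta^iB_i)$ plus a function whose derivative along $k$
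is $\Box a/2a$. The operator $\mathsf N^{1/2}$ has a real symbol whose
leading part is independent of $s$. By (ii) it shifts the phase by an amount
independent of $s$, up to $\cO(\epsilon^2)$. Comparing with
Eq.~\eqref{eq:W}, we conclude that
\begin{equation}
\epsilon\arg\psi=W+\epsilon^2\vartheta+\cO(\epsilon^3),
\end{equation}
where $\nabla_k\vartheta$ and the leading part of $|\psi|$ are independent
of $s$.

Now divide Eq.~\eqref{eq:schr} by $\psi$ and take the real part. By (ii),
\begin{equation}
\del_tW+H(t,x,\del W)
+\epsilon^2\Bigl(\frac{\nabla_k\vartheta}{k^0}+\frac{Q}{|\psi|}\Bigr)
=\cO(\epsilon^3),
\end{equation}
and the bracket is independent of $s$ at leading order. We subtract
Eq.~\eqref{eq:HJ}. Every point of $\mathcal U$ lies on the graph of some
$\del\Phi_0$, so $H-E_\lambda$ vanishes at order $\epsilon$, and its
$\epsilon^2$ coefficient is independent of $s$. Together with Duhamel's
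formula, this proves the following.

\medskip\noindent
{\bf Result 1.} \emph{For light of either helicity, the amplitude $\psi$ of
every wave packet obeys Eq.~\eqref{eq:schr} with}
\begin{equation}
H=E_\lambda+\epsilon^2E_{\rm d}+\cO(\epsilon^3),
\label{eq:H}
\end{equation}
\emph{where the diffraction term $E_{\rm d}$ is the $\epsilon^2$ coefficient
of $H$ for the scalar field. If $U(t)$ is the propagator of
$\Op(E_\lambda+\epsilon^2E_{\rm d})$, then
$\|\psi(t)-U(t)\psi(0)\|=\cO(\epsilon^2)$ uniformly for $0\le t\le T$.}

\medskip
WKB solutions were used only locally, to identify a symbol. The result
therefore holds through caustics.

\subsection{Energy Flux}

We obtain $T^{\mu\nu}$ from the response of the evolution to a change of
the metric, an idea used in quantum field theory in Ref.~\cite{BFV}. Let
$\delta g_{\mu\nu}=f_{\mu\nu}$ be smooth, with compact support in $0<t<T$.
Keep the initial data fixed, and vary $u$ and $m$ only on the support of
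$f$. The construction above is smooth in the parameter of the variation,
and its remainder estimates hold for the parameter derivatives too. Since it
is local, the map $A\mapsto\psi$ is unchanged at $t=0$ and $t=T$.

Write $I=\int\bar A\cdot\mathcal LA\,\dd^4x$, so that
$\mathcal L\,\delta A=-\delta\mathcal L\,A$. The current
\eqref{eq:current} obeys
$\del_\mu(\sqrt{-g}J^\mu)=-\frac i\epsilon
(\bar A\cdot\mathcal LA'-\overline{\mathcal LA}\cdot A')$. Taking
$A'=\delta A$, and varying Eq.~\eqref{eq:schr}, we find at $t=T$
\begin{equation}
\langle A,\delta A\rangle=\frac{i}{2\epsilon}\int T^{\mu\nu}f_{\mu\nu}\dd V,
\qquad
(\psi,\delta\psi)=-\frac i\epsilon\int(\psi,\Op(\delta H)\psi)\,\dd t .
\end{equation}
The two left sides are equal. Let $\mathcal W(Z)$, $Z=(X,P)$, be the Wigner
function of $\psi(0)$, defined by
$(\psi(0),\Op(b)\psi(0))=\int\mathcal Wb\,\dd Z$. Equation~\eqref{eq:H}
holds for every metric, so it can be varied. With (iii) we obtain
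\begin{equation}
\int T^{\mu\nu}f_{\mu\nu}\dd V
=\int\mathcal W\,\bigl(\mathcal T_\lambda[f]+\epsilon^2\mathcal T_{\rm d}[f]\bigr)\dd Z
+\cO(\epsilon^3).
\label{eq:pre}
\end{equation}
Here $\mathcal T_\lambda[f]:=-2\int\delta E_\lambda\dd t$ is evaluated on
the ray that starts at $Z$, and $\mathcal T_{\rm d}$ is independent of $s$.

By Eq.~\eqref{eq:canon}, $\mathcal T_\lambda$ is twice the first variation
of the ray action. The action is stationary on the ray, so we may compute
this variation in any variables. We use Eq.~\eqref{eq:L}, with $x^\mu$,
$p_\mu$ and the multipliers fixed, and
$\delta e_A^\mu=-\frac12f^\mu{}_\nu e_A^\nu$ for $A=1,2$. The standard
variations of the connection and the curvature give
\begin{align}
\delta\bigl(-\tfrac12p^2-v\cdot p\bigr)&=\tfrac12f_{\mu\nu}p^\mu\dot x^\nu,
\nonumber\\
\lambda\,\delta(e_2\cdot\dot e_1)&=\tfrac12S^{\mu\nu}\dot x^\rho\nabla_\mu f_{\nu\rho},\\
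\lambda^2\delta K&=-\tfrac12S^{\mu\nu}S^{\rho\sigma}\nabla_\mu\nabla_\rho f_{\nu\sigma}
-\tfrac12f_{\mu\nu}S^{\mu\rho}\cR^\nu{}_\rho .\nonumber
\end{align}
The term with $y$ is $\cO(\lambda^3)$. Up to that order,
\begin{multline}
\mathcal T_\lambda[f]=\int\dd\tau\Bigl[
f_{\mu\nu}\bigl(p^\mu\dot x^\nu+\tfrac12S^{\mu\rho}\cR^\nu{}_\rho\bigr)
+S^{\mu\nu}\dot x^\rho\nabla_\mu f_{\nu\rho}\\
+\tfrac12S^{\mu\nu}S^{\rho\sigma}\nabla_\mu\nabla_\rho f_{\nu\sigma}\Bigr].
\label{eq:T}
\end{multline}
Subtracting Eq.~\eqref{eq:pre} for $s=0$ from the same equation for $s=1$
removes $\mathcal T_{\rm d}$, and proves the following.

\medskip\noindent
{\bf Result 2.} \emph{Take a circularly polarized Maxwell wave packet, and
the scalar wave packet with the same $\psi(0)$. For every smooth symmetric
$f_{\mu\nu}$ with compact support in $0<t<T$,}
\begin{equation}
\int\bigl(T_{\rm light}^{\mu\nu}-T_{\rm scalar}^{\mu\nu}\bigr)f_{\mu\nu}\dd V
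=\int\mathcal W\,\bigl(\mathcal T_\epsilon[f]-\mathcal T_0[f]\bigr)\dd Z
+\cO(\epsilon^3).
\label{eq:main}
\end{equation}
\emph{Here $\mathcal T_\lambda$ is the integral \eqref{eq:T} along the ray
\eqref{eq:ray}, whose initial point is related to $Z$ by
Eq.~\eqref{eq:darboux}.}

\medskip
This result identifies the ray with a feature of the field. For
$f_{\mu\nu}=\chi u_\mu u_\nu$, no derivative of $\chi$ survives in
Eq.~\eqref{eq:T}, because $S^{\mu\nu}u_\nu=0$. Each ray thus carries the
energy measured by $u$ at the point $x(\tau)$, with no dipole or quadrupole.
For static observers, $\mathcal T_\lambda=\int\chi\,(p\cdot u)^2\dd\tau$.
Both sides of Eq.~\eqref{eq:main} are then time integrals of expectation
values of symbols that are smooth in $t$. Since $\psi(0)$ and $\chi$ are
arbitrary, these symbols agree through order $\epsilon^2$ at each $t$. The
energy centroid at each instant is therefore determined, relative to the
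scalar wave, with an error $\cO(\epsilon^3)$.

As a check, we verify that Eq.~\eqref{eq:main} makes $T_{\rm light}$
traceless. For $f=\chi g$ we use
$S^{\mu\nu}v_\nu=\lambda^2\nabla_kn^\mu+\cO(\lambda^3)$ and integrate by
parts, to get
\begin{equation}
\mathcal T_\lambda[\chi g]=\int\dd\tau\Bigl[\chi(p^2+\lambda^2K)
+\frac{\lambda^2}{2}\Box\chi\Bigr]+\cO(\lambda^3).
\end{equation}
The first term vanishes on the mass shell. The second cancels the scalar
trace $-\epsilon^2\Box|\phi|^2$, because at leading order $2|\phi|^2\dd V$
is the spacetime projection of $\mathcal W\,\dd Z\,\dd\tau$.

\subsection{Stationary Spacetimes}

If $\xi$ is a Killing field, Noether's theorem for Eq.~\eqref{eq:L} shows
that $p\cdot\xi+\frac12S^{\mu\nu}\nabla_\mu\xi_\nu$ is conserved up to
$\cO(\lambda^3)$, since $u$ enters only through $y$. There is no need to
take $u$ along $\xi$, so ergoregions are allowed.

To first order, Eq.~\eqref{eq:darboux} gives
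$E_\lambda=E_0-\lambda B_k/k^0$. For $u\propto\xi$ and the Fermi-transported
basis of Refs.~\cite{FS,Yoo}, we have $B_k=\pm k\cdot\varphi$, where
$\varphi$ is the rotation one-form of Ref.~\cite{Yoo}. This reproduces the
Hamiltonian $\frac12(P\mp\lambda\varphi)^2$ of that paper. Its rays are
therefore the curves $X(t)$, which depend on the basis. The energy moves on
$x=X+\lambda\beta'$, and the equations \eqref{eq:ray} for $x$ do not
contain the basis.

A second check comes from the Schwarzschild spacetime of mass $M_0$, with
$h:=1-2M_0/\rho$ at areal radius $\rho$. Let $u$ be static, and let $\gamma$
be the angle between the ray and the radial direction. Then
$K=M_0(3\cos^2\gamma-1)/\rho^3$. In orthonormal components, the conserved
energy and angular momentum obey
\begin{equation}
\mathcal E^2=h\,(p_\parallel^2+p_\perp^2+\lambda^2K),\qquad
\mathcal J^2=\rho^2p_\perp^2+\lambda^2(\cos^2\gamma+h\sin^2\gamma).
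\end{equation}
The circular orbit makes $\mathcal E$ stationary at fixed $\mathcal J$. It
has $p_\parallel=0$ and $\rho=3M_0+\cO(\lambda^2)$, so
\begin{equation}
27M_0^2\,\mathcal E^2=\mathcal J^2-\tfrac23\lambda^2+\cO(\lambda^3).
\end{equation}
For $\mathcal J=\epsilon j$, the frequency $\mathcal E/\epsilon$ is
$(j-s^2/3j)/\sqrt{27}M_0$ to this order. The term $-s^2/3j$ is the leading
spin dependence of the quasinormal frequencies found in Ref.~\cite{DO},
where $j=l+\frac12$. Without $K$ we would obtain only half of it. This is a
consistency check, since quasinormal modes are not covered by our
finite-time estimates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gravitational Spinoptics}
\label{sec:GS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Reduction to Two Helicities}

Let $R_{\mu\nu}=0$ and $s=2$. The calculation of Sec.~\ref{sec:phase}
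already covers this case. However, there is no exact duality condition, so
we must keep both helicities and show that they decouple.

In the gauge $u\cdot A=0$, it suffices to impose the six components of the
linearized Einstein tensor orthogonal to $u$. The other four then vanish,
because the Bianchi identity is an elliptic equation for them when
$\omega\neq0$. Take the third axis along $\mathbf p$, and let $A_\perp$ be
the trace of $A$ over the first two. The principal symbol of the six
equations is proportional to the Hermitian form
\begin{equation}
p^2\bigl(|A^{\rm TT}|^2-\tfrac12|A_\perp|^2\bigr)
-2(p\cdot u)^2\bigl(|A_{13}|^2+|A_{23}|^2-\Real\bar A_{33}A_\perp\bigr).
\end{equation}
It is $p^2$ times the identity on the transverse-traceless part
$A^{\rm TT}$, and it is nondegenerate on the four other components. The
elimination of Sec.~\ref{sec:evol} therefore applies. It leaves a pair
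$\Psi=(\Psi_+,\Psi_-)$, defined by Eq.~\eqref{eq:Psi} with
$z=\bar m\otimes\bar m$ and $z=m\otimes m$.

The conserved current is
\begin{equation}
J^\rho=-i\epsilon\Bigl(\bar{\hat A}^{\mu\nu}\nabla^\rho A'_{\mu\nu}
-2\bar{\hat A}^{\rho\nu}G'_\nu
-\hat A'^{\mu\nu}\nabla^\rho\bar A_{\mu\nu}
+2\hat A'^{\rho\nu}\bar G_\nu\Bigr).
\label{eq:Jgw}
\end{equation}
It defines $\mathsf N$ and $\psi=\mathsf N^{1/2}\Psi$ as before. Now
$\mathsf N$ and $H$ are Hermitian $2\times2$ matrices, with scalar principal
parts $2k^0\sqrt{-g}$ and $E_0$.

\subsection{Modified Geometrical Optics}

Take a WKB solution with $\Psi_-=0$ at one instant. Its leading amplitude is
$\psi_0\,m\otimes m$. Contract the order $\epsilon^0$ of
Eq.~\eqref{eq:field} with $m\otimes m$. The contributions of
$\Box(\psi_0\,m\otimes m)$, of the curvature and of $\nabla G_0$ vanish,
because $m\cdot m=m\cdot\nabla m=0$ and $R(m,m,m,m)=0$. Contracting the
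definition of $G_0$ with $m$ gives $A^{(1)}(k,m)=0$. Hence $A^{(1)}(m,m)$
obeys a homogeneous transport equation. The same identities give
$\Psi_-=\epsilon A^{(1)}(m,m)\ee^{i\Phi_0/\epsilon}+\cO(\epsilon^2)$.
Thus $A^{(1)}(m,m)$ vanishes initially and remains zero, and
$\Psi_-=\cO(\epsilon^2)$.

Next, insert into Eq.~\eqref{eq:Jgw} two such solutions with opposite
helicities and the same $\Phi_0$. Through order $\epsilon$, every term
contains $m\cdot m$, $m\cdot\nabla m$, or one of the components of
$A^{(1)}$ just shown to vanish. The amplitudes are arbitrary, so
$\mathsf N_{-+}=\cO(\epsilon^2)$.

For the first solution, $\psi_-$ is therefore $\epsilon^2$ times a WKB state
with phase $\Phi_0$. By (ii) and the eikonal equation,
$(i\epsilon\del_t-\Op(H_{--}))\psi_-=\cO(\epsilon^3)$. Equation
\eqref{eq:schr} then gives $\Op(H_{-+})\psi_+=\cO(\epsilon^3)$, and so
$H_{-+}=\cO(\epsilon^3)$. The diagonal entries of $H$ and $\mathsf N^{1/2}$
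are real, and the phase comparison of Sec.~\ref{sec:evol} applies to each
helicity without change. We have proved the following.

\medskip\noindent
{\bf Result 3.} \emph{For every gravitational wave packet in a vacuum
spacetime, the two helicities decouple up to $\cO(\epsilon^3)$ in $H$. Each
obeys Result 1, with $\lambda=2\epsilon$ and the same $E_{\rm d}$.}

\medskip
The first-order corrections to the rays are thus twice those for light, and
the second-order corrections are four times as large.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Discussion}
\label{sec:SD}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have extended spinoptics to second order in the wavelength. The rays obey
Eq.~\eqref{eq:ray}, which follows from the first-order action by adding the
sectional curvature of the polarization plane to the mass shell. Results 1
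and 3 show that these rays govern the evolution of electromagnetic and
gravitational wave packets. Result 2 gives the energy momentum tensor of
light with an error of third order.

The results also answer the question raised in Ref.~\cite{Yoo}. No choice of
polarization basis is preferred. The tensor $T_{\rm light}^{\mu\nu}$ contains
neither $m$ nor $u$, and Eq.~\eqref{eq:main} holds for every smooth choice of
them, provided that $\psi(0)$ and the rays are defined with that choice.
Changing the phase of $m$ changes $\psi$ and the canonical coordinates, but
not the ray equations. Changing $u$ moves the ray, because different
observers locate the energy differently, as is known at first
order~\cite{HO}.

Several limits should be noted. The estimates hold on a fixed time interval,
and we have not tracked how the constants grow with $T$. Diffraction enters
at the same order as the new terms and cannot be represented by rays, which
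is why the results are stated relative to a scalar wave. Finally, we have no
analogue of Result 2 for gravitational waves, because a general variation of
the background violates the vacuum equations.

\end{document}
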